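# Packing partition-connected subgraphs so that each has small degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasanvand gave a condition under which a graph has $k$ edge-disjoint $l$-partition-connected spanning subgraphs whose degrees at each vertex $v$ sum to at most $h(v)$. Under the same condition, we show that each of the $k$ subgraphs can also be given degree $O(1+h(v)/k)$, provided the matroid defined by $l$ is representable over $\mathbb C$. For spanning trees the bound improves to $(1+\varepsilon)h(v)/k+O(\log(2/\varepsilon))$. Earlier bounds had an error growing with $k$. In particular, we prove Hörsch's conjecture on balanced tree decompositions for graphs of maximum degree $O(k)$. For arbitrary $l$ we obtain individual degree bounds after giving up a small fraction of the subgraphs.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Let $G=(V,E)$. Call a function $l:2^V\to\mathbb Z$ with $l(\emptyset)=0$ *admissible* if

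- $l(A\cap B)+l(A\cup B)\ge l(A)+l(B)$ whenever $A\cap B\ne\emptyset$, and
- $l(A)+l(B)\ge l(A\cup B)$ whenever $A\cap B=\emptyset$.

For a partition $P$ of $V$, let $e_G(P)$ count the edges joining different parts. Put
$$\Theta_l(G)=\max_P\Big(\sum_{A\in P}l(A)-e_G(P)\Big).$$
The graph is *$l$-partition-connected* if $\Theta_l(G)=l(V)$. When $l\equiv k$ on nonempty sets, this means that $G$ has $k$ edge-disjoint spanning trees. Write $e_G(S)$ for the number of edges inside $S$.

The main theorem of [1] is the following.

**Theorem A** (Hasanvand [1, Theorem 1.2]). *Let $l$ be admissible and let $G$ be $l$-partition-connected. Let $X\subseteq V$, $\lambda\in[0,1]$ and $\eta:X\to\mathbb R$. Suppose that, for all $S\subseteq X$,*
$$\Theta_l(G\setminus S)\le\sum_{v\in S}\big(\eta(v)-2l(v)\big)+l(V)+l(S)-\lambda\big(e_G(S)+l(S)\big).$$
*Then $G$ has an $l$-partition-connected spanning subgraph $H$ with $d_H(v)\le\lceil\eta(v)-\lambda l(v)\rceil$ for all $v\in X$.*

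Hasanvand also proved that a $kl$-partition-connected graph decomposes into $k$ spanning $l$-partition-connected subgraphs [1, Theorem 1.3]. Applied to $kl$, Theorem A therefore gives a packing of $k$ subgraphs, but it bounds only the **sum** of their degrees. A single member may still have large degree. For example, $K_{2k}$ decomposes into $k$ Hamilton paths, but also into $k$ double stars of maximum degree $k$.

### Best previously known results

**One subgraph.** Theorem A extends the case of constant $l$, which is treated in [2]. Király, Lau and Singh [5] round a fractional base of any matroid with additive error in the degrees. This gives one base, but its complement need not split into bases.

**A full packing of trees.** The best previous bound that I know of is the following.

**Theorem B** (Hörsch [3]). *A union of $k$ edge-disjoint spanning trees has a decomposition into spanning trees $T_1,\dots,T_k$ with $|d_{T_i}(v)-d_{T_j}(v)|\le22\log_2k$ for all $v,i,j$.*

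Hörsch conjectured that an absolute constant suffices [3, Conjecture 2]. For $k=2$, Illingworth, Powierski, Scott and Tamitegama [4] obtained the bound $4$.

**A full packing in other matroids.** A partition into bases can be balanced with respect to one prescribed set [6] or one weight function [7]. These results do not balance all the vertex stars simultaneously.

### New results

Call $F\subseteq E$ *$l$-sparse* if $e_F(A)\le\sum_{v\in A}l(v)-l(A)$ for all $A\subseteq V$. The $l$-sparse sets are the independent sets of a matroid $M_l$. If $G$ is $l$-partition-connected, the bases of $M_l$ are the minimally $l$-partition-connected spanning subgraphs [1, Sections 1–2].

Call $l$ *linear* if $M_l$ is representable over $\mathbb C$. Lemma 10 shows that $l(A)=\dim\bigcap_{v\in A}W_v$ is linear for any complex subspaces $W_v$. This includes nonnegative constants, and more generally all functions with $l(v)\ge b\ge0$ and $l(A)=b$ for $|A|\ge2$.

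For $0<\varepsilon\le1$, put
$$c(\varepsilon)=44\log_2(301/\varepsilon).$$

**Theorem 1 (main theorem).** *Let $l$ be admissible and $k\ge1$ an integer. Suppose that $G$ satisfies the hypothesis of Theorem A for the function $kl$, and let $h(v)=\lceil\eta(v)-\lambda kl(v)\rceil$ be the resulting bound.*

*(a) If $l$ is linear, then $G$ has $k$ edge-disjoint $l$-partition-connected spanning subgraphs $H_1,\dots,H_k$ such that, for all $v\in X$ and all $i$,*
$$\sum_{j=1}^kd_{H_j}(v)\le h(v)\qquad\text{and}\qquad d_{H_i}(v)\le50000\max\Big\{1,\frac{h(v)}k\Big\}.$$

*(b) If $l\equiv1$ and $0<\varepsilon\le1$, then the $H_i$ can be chosen to be spanning trees satisfying the same bound on the sum and*
$$d_{H_i}(v)\le(1+\varepsilon)\frac{h(v)}k+c(\varepsilon).$$

*(c) Let $l$ be any admissible function, let $1\le q<k$ be an integer, and put $m=\lfloor k/(q+1)\rfloor$. Then $G$ has $qm$ edge-disjoint $l$-partition-connected spanning subgraphs, each of degree at most $h(v)/m+12$ at every $v\in X$.*

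Parts (a) and (b) keep the hypothesis and the whole conclusion of Theorem A, and add a bound for every member of the packing.

If $G$ is minimally $kl$-partition-connected, the hypothesis holds with $\lambda=1$ and $h=d_G$ [1, Lemma 3.4]. In that case every packing of $k$ subgraphs uses all the edges, so some member has degree at least $h(v)/k$ at $v$. Thus (a) is optimal up to its constant, and the leading coefficient in (b) cannot be lowered below $1$.

Theorem 1 follows from three decomposition theorems.

**Theorem 2.** *Let $G$ be a union of $k$ edge-disjoint spanning trees, and let $0<\varepsilon\le1$. Then $G$ decomposes into spanning trees $T_1,\dots,T_k$ with*
$$\Big|d_{T_i}(v)-\frac{d_G(v)}k\Big|\le\varepsilon\,\frac{d_G(v)}k+c(\varepsilon)\qquad\text{for all }v,i.$$

If $\Delta(G)\le Dk$ with $D\ge1$, the choice $\varepsilon=1/D$ gives error at most $1+44\log_2(301D)$. This proves Hörsch's conjecture for every fixed $D$. The average degree of such a graph is always below $2k$.

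A family $\mathcal S$ of sets has *frequency $t$*, where $t\ge1$ is an integer, if each element lies in at most $t$ members. For vectors $b_e$, write
$$b[F]=\sum_{e\in F}b_eb_e^*.$$
Matrix norms are operator norms, and $\preceq$ is the semidefinite order.

**Theorem 3.** *Let $M$ be a matroid representable over $\mathbb C$ whose ground set $E$ is a disjoint union of $k$ bases.*

*(i) Let $(b_e)_{e\in E}$ be any complex vectors with $\|b_e\|\le1$ and $b[E]\preceq kI$. Then $E$ has a partition into bases $B_1,\dots,B_k$ with $\|b[B_i]\|\le25000$ for all $i$.*

*(ii) Let $\mathcal S$ be a family of subsets of $E$ of frequency $t$. Then $E$ has a partition into bases with $|B_i\cap S|\le25000\,t\max\{1,|S|/k\}$ for all $i$ and all $S\in\mathcal S$.*

**Theorem 4.** *Let $M$ be any matroid on $E$ with $m(q+1)$ disjoint bases, where $m,q\ge1$. Let $\mathcal S$ be a family of subsets of $E$ of frequency $t$. Then $E$ has a partition $E_1,\dots,E_m$ such that each $E_i$ contains $q$ disjoint bases and*
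$$\Big|\,|E_i\cap S|-\frac{|S|}m\Big|\le6t\qquad\text{for all }i\text{ and all }S\in\mathcal S.$$

We also record two consequences for tree packings.

**Corollary 5.**

*(i) Let $D\ge1$. The condition*
$$\Theta_k(G\setminus S)\le k(D-1)|S|+k\qquad\text{for all }S\subseteq V$$
*is necessary for $G$ to have $k$ edge-disjoint spanning trees of maximum degree at most $D$. It is sufficient for $k$ such trees of maximum degree at most $D+2+44\log_2(301(D+1))$.*

*(ii) For $0<\varepsilon\le1$, every $2k$-edge-connected graph has $k$ edge-disjoint spanning trees with*
$$d_{T_i}(v)\le(1+\varepsilon)\frac{d_G(v)}{2k}+3+c(\varepsilon)\qquad\text{for all }v,i.$$
*In particular, every $r$-regular $r$-edge-connected graph has $\lfloor r/2\rfloor$ edge-disjoint spanning trees, each of maximum degree at most $368$.*

The graphs $K_{2k,n}$ show that the coefficient $1/(2k)$ cannot be lowered, even for a single tree.

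### Method

The Kadison–Singer theorem of Marcus, Spielman and Srivastava [8] has been used to find one thin tree or base [10, 11, 12]. Spectral splitting preserves a packing number only approximately, whereas we cannot afford to lose a single base. The key new step is Lemma 7, which turns an approximate spectral splitting into an exact splitting into bases.

## 2. Tools

We use the following strengthening of the Kadison–Singer theorem.

**Theorem C** (Kyng, Luh and Song [9]). *Let $u_e$ be finitely many complex vectors, and let $\xi_e$ be independent real random variables with finite support. Put $\sigma^2=\|\sum_e\operatorname{Var}(\xi_e)(u_eu_e^*)^2\|$. Then some outcome satisfies*
$$\Big\|\sum_e(\xi_e-\mathbb E\xi_e)u_eu_e^*\Big\|\le4\sigma.$$

We also use three classical theorems; see [17].

- **Matroid partition.** Let $N_1,\dots,N_K$ be matroids on $E$ with rank functions $r_i$. Then $E$ can be partitioned into sets $I_i$ independent in $N_i$ if and only if $|Z|\le\sum_ir_i(Z)$ for all $Z\subseteq E$.
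- **Base packing.** For a matroid $N$ on $U$, put $\rho_N(Z)=r_N(U)-r_N(U\setminus Z)$. A set $F\subseteq U$ contains $q$ disjoint bases of $N$ if and only if $|F\cap Z|\ge q\rho_N(Z)$ for all $Z\subseteq U$.
- **Rado's theorem.** Subspaces $(L_e)_{e\in F}$ have linearly independent representatives if and only if $\dim\sum_{e\in F'}L_e\ge|F'|$ for all $F'\subseteq F$.

## 3. Exact spectral splitting

In this section, $M$ is a matroid on $E$ of rank $r\ge1$, representable over $\mathbb C$. (Theorem 3 is trivial in rank zero.) A set is *$q$-fold* if it is a disjoint union of $q$ bases of $M$.

The first lemma is a limiting form of the scaling theorem of Barthe [13] and Forster [14].

**Lemma 6.** *If $E$ is $K$-fold, there are unit vectors $a_e\in\mathbb C^r$ with $a[E]=KI$ such that, whenever $(a_e)_{e\in B}$ is a basis of $\mathbb C^r$, the set $B$ is a base of $M$.*

*Proof.* Let $z_e\in\mathbb C^r$ represent $M$, and let $B_1,\dots,B_K$ partition $E$ into bases. For $s\in\mathbb R^E$, define
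$$Q(s)=\sum_e\exp(s_e)z_ez_e^*,\qquad f(s)=\log\det Q(s)-\frac1K\sum_es_e.$$
Keeping only the terms of $Q(s)$ indexed by $B_i$ gives
$$\log\det Q(s)\ge\sum_{e\in B_i}s_e+\log\det z[B_i].$$
Averaging over $i$ shows that $f\ge f_*$ for some constant $f_*$.

Let $s^{(n)}$ minimize $f(s)+\|s\|^2/n$. Then $\|s^{(n)}\|^2\le n(f(0)-f_*)$, so
$$\nabla f(s^{(n)})=-2s^{(n)}/n\longrightarrow0.$$
Put $w_e^{(n)}=\exp(s_e^{(n)}/2)\,Q(s^{(n)})^{-1/2}z_e$. These vectors represent $M$, and they satisfy
$$w^{(n)}[E]=I,\qquad\|w_e^{(n)}\|^2-\frac1K=\frac{\partial f}{\partial s_e}(s^{(n)}).$$
Pass to a convergent subsequence and set $a_e=\sqrt K\lim_nw_e^{(n)}$. These are unit vectors with $a[E]=KI$. Linear dependence is preserved under limits, which gives the last assertion. ∎

**Lemma 7 (extension lemma).** *Let $a_e\in\mathbb C^r$ be unit vectors with $a[E]=KI$, and let $K=q_1+q_2$ with $q_1,q_2$ positive integers. Suppose that $Y_1,Y_2\subseteq E$ are disjoint and*
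$$a[Y_1]\preceq q_1I,\qquad a[Y_2]\preceq q_2I.$$
*Then $E$ has a partition $E_1,E_2$ such that $Y_j\subseteq E_j$ and the vectors indexed by $E_j$ split into $q_j$ bases of $\mathbb C^r$.*

*Proof.* Put $Y_0=E\setminus(Y_1\cup Y_2)$. For $j=1,2$, let $N_j$ be the matroid of the vectors $a_e$, with the elements of $Y_{3-j}$ turned into loops. We check the matroid partition condition for $q_1$ copies of $N_1$ and $q_2$ copies of $N_2$.

Fix $Z\subseteq E$. For $j=0,1,2$, let $P_j$ be the orthogonal projection onto the span of
$$\{a_e:e\in Z\cap(Y_0\cup Y_j)\}.$$
For $j=1,2$ we have $P_0\preceq P_j$ and $\operatorname{tr}P_j=r_{N_j}(Z)$. Since the vectors are unit vectors,
$$|Z\cap Y_j|\le\sum_{e\in Y_j}\|P_ja_e\|^2=\operatorname{tr}(P_j\,a[Y_j])\qquad(j=0,1,2).$$
The matrices $R_j=q_jI-a[Y_j]$, for $j=1,2$, are positive semidefinite, and $R_1+R_2=a[Y_0]$. Therefore
$$\begin{aligned}
|Z|&\le\sum_{j=1}^2\big(\operatorname{tr}(P_j\,a[Y_j])+\operatorname{tr}(P_0R_j)\big)\\
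&\le\sum_{j=1}^2\operatorname{tr}\big(P_j(a[Y_j]+R_j)\big)\\
&=q_1r_{N_1}(Z)+q_2r_{N_2}(Z).
\end{aligned}$$

So $E$ splits into $q_1$ independent sets of $N_1$ and $q_2$ independent sets of $N_2$. Taking the trace of $a[E]=KI$ gives $|E|=Kr$, so all $K$ sets are bases of $\mathbb C^r$. Let $E_j$ be the union of the sets belonging to $N_j$. It avoids $Y_{3-j}$, as required. ∎

**Proposition 8.** *Let $E$ be $K$-fold, and let $K=q_1+q_2$ with $q_1,q_2$ positive integers. Let $\|b_e\|\le1$ and $b[E]\preceq KI$. Then $E$ has a partition into a $q_1$-fold set $E_1$ and a $q_2$-fold set $E_2$ with*
$$\Big\|b[E_j]-\frac{q_j}Kb[E]\Big\|\le16\sqrt K\qquad(j=1,2).$$

*Proof.* Take $a_e$ from Lemma 6 and form the concatenated vectors $u_e=(a_e,b_e)$. Then $\|u_e\|^2\le2$. Also $u[E]\preceq2KI$, because
$$|\langle u_e,(x,y)\rangle|^2\le2|\langle a_e,x\rangle|^2+2|\langle b_e,y\rangle|^2.$$
For Bernoulli variables indexed by any subset of $E$, Theorem C therefore has $\sigma^2\le\frac14\cdot2\cdot2K=K$. Put $\delta=4\sqrt K$. It follows that, for every $F\subseteq E$ and $p\in[0,1]$, some $Y\subseteq F$ satisfies
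$$\|u[Y]-p\,u[F]\|\le\delta.\tag{1}$$
We take $Y=F$ when $p=1$, and $Y=\emptyset$ when $p=0$.

Set
$$p^+=\min\Big\{1,\frac{q_1+\delta}K\Big\},\qquad p^-=\max\Big\{0,\frac{q_1-2\delta}K\Big\}.$$
Apply (1) to $E$ with $p=p^+$ to obtain $Y^+$. Then apply it to $Y^+$ with $p=p^-/p^+$ to obtain $Y^-\subseteq Y^+$. Thus
$$\|u[Y^+]-p^+u[E]\|\le\delta,\qquad\|u[Y^-]-p^-u[E]\|\le2\delta.$$
Passing to diagonal blocks, the same estimates hold with $a$ or $b$ in place of $u$.

The estimates for $a$ give
$$a[Y^-]\preceq q_1I\preceq a[Y^+].$$
If $p^-=0$ or $p^+=1$, the corresponding inequality is immediate. Hence $a[E\setminus Y^+]\preceq q_2I$.

Apply Lemma 7 to $Y^-$ and $E\setminus Y^+$. By Lemma 6, the resulting sets $E_j$ are $q_j$-fold in $M$, and $Y^-\subseteq E_1\subseteq Y^+$. Since $b[E]\preceq KI$, the estimates for $b$ give
$$\frac{q_1}Kb[E]-4\delta I\preceq b[Y^-]\preceq b[E_1]\preceq b[Y^+]\preceq\frac{q_1}Kb[E]+2\delta I.$$
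This proves the bound for $E_1$. The deviation for $E_2$ is the negative of that for $E_1$. ∎

We now halve repeatedly. As usual in recursive applications of the Kadison–Singer theorem, the errors form a geometric series.

**Proposition 9.** *Let $E$ be $k$-fold, with $\|b_e\|\le1$ and $b[E]\preceq kI$. Let $L\ge50$ be an integer. Then $E$ has a partition in which every part $F$ is $q$-fold for some $1\le q=q(F)\le L$ and satisfies*
$$\Big\|\frac{b[F]}q-\frac{b[E]}k\Big\|\le\exp(113/\sqrt L)-1.$$

*Proof.* Start with the single part $E$. While some part $F$ is $K$-fold with $K>L$, put
$$\beta=\max\{1,\|b[F]\|/K\}.$$
Split $F$ by applying Proposition 8 to $M|F$ and the vectors $b_e/\sqrt\beta$, with $q_1=\lfloor K/2\rfloor$ and $q_2=\lceil K/2\rceil$.

Consider the chain $E=F_0\supset F_1\supset\dots\supset F_s$ leading to a final part, where $F_j$ is $K_j$-fold. Put
$$D_j=b[F_j]/K_j,\qquad\gamma_j=\|D_j-D_0\|.$$
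Since $\|D_0\|\le1$, the value of $\beta$ used for $F_j$ is at most $1+\gamma_j$. For $j<s$ we have $K_j>50$, so $K_{j+1}\ge0.49K_j$. Consequently,
$$\|D_{j+1}-D_j\|\le\frac{16(1+\gamma_j)\sqrt{K_j}}{K_{j+1}}\le\frac{33(1+\gamma_j)}{\sqrt{K_j}}.$$
Hence $1+\gamma_{j+1}\le(1+\gamma_j)(1+33/\sqrt{K_j})$.

For $s\ge1$ we also have $K_j-1\ge2(K_{j+1}-1)$ and $K_{s-1}-1\ge L$. Thus $K_{s-1-i}\ge2^iL$ for $0\le i<s$, and
$$1+\gamma_s\le\exp\Big(\frac{33}{\sqrt L}\sum_{i\ge0}2^{-i/2}\Big)\le\exp(113/\sqrt L).\qquad∎$$

## 4. Proofs of Theorems 2 and 3

**Proof of Theorem 3.** For (i), apply Proposition 9 with $L=57^2$, and split each part arbitrarily into bases. A base $B$ inside a part $F$ satisfies
$$\|b[B]\|\le\|b[F]\|\le57^2\exp(113/57)<25000.$$

For (ii), put $\mu_S=\max\{1,|S|/k\}$, and define $b_e\in\mathbb C^{\mathcal S}$ by
$$b_e(S)=\begin{cases}(t\mu_S)^{-1/2}&\text{if }e\in S,\\0&\text{otherwise.}\end{cases}\tag{2}$$
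Then $\|b_e\|\le1$. By Cauchy–Schwarz,
$$\sum_e|\langle b_e,x\rangle|^2\le\sum_e\sum_{S\ni e}\frac{|x_S|^2}{\mu_S}\le k\|x\|^2,$$
so $b[E]\preceq kI$. The diagonal entry of $b[F]$ at $S$ is $|F\cap S|/(t\mu_S)$. Now apply (i). ∎

**Proof of Theorem 2.** We may assume $|V|\ge2$, so that $\mu_v:=d_G(v)/k\ge1$ for all $v$. The graphic matroid is representable over $\mathbb C$. Use the vectors (2) for the family of vertex stars, which has frequency $2$.

Apply Proposition 9 with
$$L=\lceil(300/\varepsilon)^2\rceil\le(301/\varepsilon)^2.$$
By convexity,
$$\exp(113/\sqrt L)-1\le\varepsilon\big(\exp(113/300)-1\big)<\varepsilon/2.$$
Each part $F$ is a union of $q\le L$ edge-disjoint spanning trees. Reading off diagonal entries gives
$$|d_F(v)/q-\mu_v|\le\varepsilon\mu_v\qquad\text{for all }v.$$

Decompose each part by Theorem B. Every resulting tree $T\subseteq F$ satisfies
$$|d_T(v)-d_F(v)/q|\le22\log_2L\le c(\varepsilon).$$
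Adding the two estimates proves the theorem. ∎

## 5. Arbitrary matroids: proof of Theorem 4

The proof combines the Beck–Fiala dimension count [15] with refinement along tight sets, an idea of Linhares, Olver, Swamy and Zenklusen [16].

For a matroid $N$ on $U$, call $y\in[0,1]^U$ *rich* if
$$y(Z)\ge(q+1)\rho_N(Z)\qquad\text{for all }Z\subseteq U.$$
Call $Z$ *tight* if equality holds. We need two facts about a rich vector $y$.

**Splitting.** If $Z$ is tight, then the restrictions of $y$ are rich for both $N/(U\setminus Z)$ and $N|(U\setminus Z)$. Indeed, the $\rho$-functions of these minors are, respectively,
$$Z'\mapsto\rho_N(Z')\qquad\text{and}\qquad Z'\mapsto\rho_N(Z\cup Z')-\rho_N(Z).$$
Moreover, a base of the first minor together with a base of the second is a base of $N$.

**Retiring.** If $y$ has at most two fractional coordinates, then $F=\{e:y_e=1\}$ contains $q$ disjoint bases of $N$. Indeed, $|F\cap Z|>y(Z)-2$. By integrality,
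$$|F\cap Z|\ge(q+1)\rho_N(Z)-1\ge q\rho_N(Z)$$
whenever $\rho_N(Z)\ge1$, so the base packing theorem applies.

We maintain variables $x_{e,i}\in[0,1]$, for $e\in E$ and colours $1\le i\le m$, with $\sum_ix_{e,i}=1$. A variable that reaches $0$ or $1$ never changes again.

For each colour $i$ we also maintain a partition of $E$ into *cells*. Each cell carries a minor of $M$, and choosing a base in every cell gives a base of $M$. Each cell of colour $i$ is of one of two kinds:

- *active*: the restriction of $(x_{e,i})_e$ to the cell is rich;
- *retired*: the elements of the cell with $x_{e,i}=1$ contain $q$ disjoint bases of its minor.

Initially $x_{e,i}=1/m$, and each colour has the single active cell $E$. Richness holds because $M$ has $m(q+1)$ disjoint bases. Repeatedly perform the first applicable step below.

1. Retire an active cell with at most two fractional variables.
2. Split an active cell along a nonempty proper tight subset.
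3. If fractional variables remain, move them as follows.

Let $\phi>0$ be the number of fractional variables. We require the move to preserve three kinds of sums:

- The sum $\sum_ix_{e,i}$ for every element $e$ with a fractional variable. Such an element has at least two, so this gives at most $\phi/2$ equations.
- The sum of the variables in each active cell. Such a cell has at least three fractional variables, so this gives at most $\phi/3$ equations.
- Every sum $\sum_{e\in S}x_{e,i}$, with $S\in\mathcal S$, that has more than $6t$ fractional terms. This gives at most $t\phi/(6t+1)<\phi/6$ equations.

There are fewer than $\phi$ equations, so there is a nonzero direction of motion. Since step 2 does not apply, all richness inequalities for nonempty proper subsets of active cells are strict. Move until one of them becomes tight or a variable becomes integral.

Each move fixes a variable or is followed by a splitting or a retirement. Hence the process terminates, with all variables integral and all cells retired.

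Put $E_i=\{e:x_{e,i}=1\}$. Combining bases from the cells of colour $i$ gives $q$ disjoint bases of $M$ inside $E_i$. Finally, the sum $\sum_{e\in S}x_{e,i}$ equals $|S|/m$ until it has at most $6t$ fractional terms. After that it changes by at most $6t$. ∎

## 6. Proofs of the main theorem and its consequences

**Proof of Theorem 1.** Theorem A gives a $kl$-partition-connected spanning subgraph $H$ with $d_H(v)\le h(v)$ on $X$. By [1, Theorem 1.3], $H$ contains $k$ disjoint bases of $M_l$. Replace $H$ by their union. The vertex stars of $H$ form a family of frequency $2$.

For (a), apply Theorem 3(ii) to $M_l|E(H)$. For (b), apply Theorem 2 to $H$. In both cases the subgraphs partition $E(H)$, so their degrees at $v\in X$ sum to at most $h(v)$.

For (c), apply Theorem 4 to $M_l|E(H)$, and choose $q$ disjoint bases in each of the $m$ parts. ∎

**Proof of Corollary 5.** (i) Suppose the trees of maximum degree at most $D$ exist. Let $P$ partition $V\setminus S$, and add the vertices of $S$ as singleton parts. Counting tree edges between parts gives
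$$k(|P|+|S|-1)\le e_{G\setminus S}(P)+kD|S|.$$
This is the stated condition.

Conversely, the condition implies the hypothesis of Theorem A for the constant function $k$, with $X=V$, $\lambda=0$ and $\eta\equiv k(D+1)$. The case $S=\emptyset$ supplies partition-connectivity. Apply Theorem 1(b) with $\varepsilon=1/(D+1)$.

(ii) By [1, Corollary 6.4], a $2k$-edge-connected graph contains a union $H$ of $k$ edge-disjoint spanning trees with $d_H(v)\le\lceil d_G(v)/2\rceil+k$. Thus
$$\frac{d_H(v)}k\le\frac{d_G(v)}{2k}+\frac32,$$
and Theorem 2 gives the stated bound. In the regular case we may assume $r\ge2$. Taking $k=\lfloor r/2\rfloor$ and $\varepsilon=1$, the bound is at most $6+44\log_2301<369$. ∎

It remains to justify the examples of linear functions.

**Lemma 10.** *Let $(W_v)_{v\in V}$ be subspaces of a finite-dimensional complex vector space. Put $l(\emptyset)=0$ and $l(A)=\dim\bigcap_{v\in A}W_v$ for $A\ne\emptyset$. Then $l$ is admissible and linear.*

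*Proof.* Write $W_A=\bigcap_{v\in A}W_v$. For intersecting sets $A,B$, we have $W_{A\cup B}=W_A\cap W_B$ and $W_{A\cap B}\supseteq W_A+W_B$. This gives the supermodular inequality. Subadditivity holds because $l$ is nonnegative and nonincreasing on nonempty sets.

For $A\ne\emptyset$, let $L_A$ be the annihilator of
$$\Big\{(w_v)\in\bigoplus_{v\in V}W_v:\ w_u=w_v\text{ for all }u,v\in A\Big\}.$$
Its dimension is $f(A)=\sum_{v\in A}l(v)-l(A)$. For an edge $e=uv$, put $L_e=L_{\{u,v\}}$. If an edge set $F'$ has components with vertex sets $A_1,\dots,A_s$, then
$$\dim\sum_{e\in F'}L_e=\sum_{j=1}^sf(A_j).$$

Choose a generic vector in each $L_e$. By Rado's theorem, the vectors indexed by $F$ are independent exactly when $|F'|\le\dim\sum_{e\in F'}L_e$ for all $F'\subseteq F$. The displayed formula shows that this holds if $F$ is $l$-sparse. Conversely, the vectors of edges inside $A$ lie in $L_A$, so independence implies $e_F(A)\le f(A)$. Hence these vectors represent $M_l$. ∎

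## 7. Limitations

The constants have not been optimized, and Theorem 2 improves on Theorem B numerically only for large $k$. Two questions are not settled here. The first is Hörsch's conjecture when $\Delta(G)/k$ is unbounded. The second is whether Theorem 1(a) holds for nonlinear $l$, where part (c) gives up about a $1/(q+1)$ fraction of the subgraphs.
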